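# Recognizing Unit Disk Graphs of Bounded Degree Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recognizing unit disk graphs is complete for the existential theory of the reals, ∃ℝ. The known reductions build large cliques, and for graphs of bounded degree only NP-hardness has been established. We close this gap: there is a constant Δ such that recognition is ∃ℝ-complete for graphs of maximum degree at most Δ. Moreover, some unit disk graphs of this degree with $N$ vertices need $2^{\Omega(N^{1/3})}$ bits in every integer representation. The proof carries the chain-bar argument for simultaneous unit interval graphs from the line to the plane, where it transmits real numbers through a sparse graph. We also observe that recognition is ∃ℝ-hard in a strip of any positive width, and ∃ℝ-complete for thin strip graphs.

## 1 Introduction

A *representation* of a graph $G=(V,E)$ is a map $f\colon V\to\mathbb R^2$ such that two distinct vertices are adjacent exactly when their images have distance at most 1. A graph with a representation is a *unit disk graph*. Requiring all images to lie on a line yields the unit interval graphs.

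Unit disk graphs are the standard model of wireless networks [7], and finding a representation amounts to locating devices from connectivity data. If the number of devices per unit area is bounded, then so is the degree of the graph. Conversely, bounded degree forces bounded density.

Breu and Kirkpatrick [6] proved that recognizing unit disk graphs is NP-hard, by a construction of bounded degree. Bhore et al. [4] showed NP-hardness for outerplanar graphs. McDiarmid and Müller [15] and Kang and Müller [10] proved that the general problem is ∃ℝ-complete and that integer representations may need exponentially many bits. Their graphs consist of three large cliques, into which a whole line arrangement is squeezed. This leaves open whether the algebraic difficulty is caused by density, and in particular whether recognition is in NP for every fixed degree bound.

Schaefer [20] investigated questions of this kind for other ∃ℝ-complete problems, and showed that segment intersection graphs remain hard to recognize at bounded degree. Hardness is also known for linkages [1, 19] and for contact graphs of unit disks [14]. These last reductions depend on distances that are *equal* to 1. A unit disk graph cannot prescribe such a distance, since a small contraction of a representation removes all of them. To our knowledge, the bounded-degree case for unit disk graphs has remained open.

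A second way to restrict the problem is to confine the points to a strip. Such graphs were studied by Breu [5], and Hayashi et al. [9] introduced *thin strip graphs*, which fit into every strip of positive width. We know of no previous classification of these recognition problems either.

Our starting point is an idea of Rutter, Strash, Stumpf and Vollmer [18] for simultaneous unit interval graphs. Suppose that $v$ is not to the right of $u$, that $w$ is a neighbor of $v$, and that $x$ is a non-neighbor of $u$ to the right of $u$. Then $w$ is to the left of $x$. Iterating this along a path (a *chain*) and a sequence of non-adjacent vertices (a *bar*) carries an inequality over any distance, without loss and with constantly many vertices per unit of length. Rutter et al. use this propagation to find the conflicts that rule out a representation. We use it as a wire.

**Our Results.** We prove that recognizing unit disk graphs is ∃ℝ-complete for graphs of maximum degree at most an absolute constant Δ (Theorem 12). The problem is therefore not in NP unless NP = ∃ℝ. Unconditionally, integer representations of such graphs can need $2^{\Omega(N^{1/3})}$ bits (Corollary 13). The constant Δ comes from a compactness argument, and we do not give its value. In Appendix C we settle the strip problems by observing that the three-clique graphs of [10, 15] can be made arbitrarily flat.

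Chains and bars can bend in the plane, so we hold them approximately in place with a scaffold of bounded density. We then interleave them so that every representation encloses an *exact* grid of unit rhombi, whose corners need not be vertices of the graph. The grid copies vectors to distant places, where they are compared two at a time. Copying with parallelograms goes back to Kempe [12]. Replacing a point by four points around it resembles the passage to general position in Mnëv's theorem [16, 21].

**Organization.** Section 2 fixes notation and the problem we reduce from. Section 3 shows that scaffolds exist. Section 4 contains the reduction. Statements marked ⋆ are proved in the appendix.

## 2 Preliminaries

We first collect notation, and then recall how line arrangements are encoded by disks.

### 2.1 Representations and the Class ∃ℝ

We write $|\cdot|$ for the Euclidean norm and $\langle\cdot,\cdot\rangle$ for the inner product. The signs $+$ and $-$ are identified with $1$ and $-1$. For $c>0$, a *$c$-strip graph* is a graph with a representation in $\mathbb R\times[0,c]$. A *thin strip graph* is a $c$-strip graph for every $c>0$.

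The class ∃ℝ consists of the problems that reduce in polynomial time to deciding existential sentences about polynomial equations and inequalities over the reals. It lies between NP and PSPACE. By definition, recognizing unit disk graphs belongs to ∃ℝ.

### 2.2 Sign Matrices

A *realization* of a matrix $\sigma\in\{+,-\}^{m\times n}$ consists of points $P_1,\dots,P_m$ and affine functions $\ell_1,\dots,\ell_n$ on $\mathbb R^2$ such that $\ell_l(P_k)$ has sign $\sigma_{kl}$ for all $k,l$. We call $\sigma$ *normal* if it has an all-plus row and an all-minus row.

**Proposition 1** ([16, 21] and [8, 13]; see also [10, 15]).

1. It is ∃ℝ-hard to decide whether a normal sign matrix has a realization.
2. For infinitely many $n$ there is a realizable normal sign matrix with $n$ columns and $O(n^2)$ rows such that, in every realization by affine functions with integer coefficients, some coefficient has absolute value $2^{2^{\Omega(n)}}$.

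These are the usual statements about stretching simple pseudoline arrangements. The rows record, for each of the $1+n+\binom n2$ cells, whether it lies above or below each pseudoline. Since $n$ lines cannot form more cells than this, a realization is a stretching of the arrangement.

The next lemma is the encoding of [10, 15], with control over where the points lie.

**Lemma 2 (⋆).** *Let $\sigma$ be a normal $m\times n$ sign matrix.*

1. *Suppose that points $P_k,Q_l^+,Q_l^-$ satisfy $|P_k-Q_l^{s}|<|P_k-Q_l^{-s}|$ whenever $s=\sigma_{kl}$. Then the points $P_k$ and the affine functions $p\mapsto|p-Q_l^-|^2-|p-Q_l^+|^2$ realize $\sigma$.*
2. *If $\sigma$ is realizable, then for every $\gamma>0$ there are points $P_k$ within $\gamma$ of the origin and points $Q_l^\pm$ within $\gamma$ of $(\pm1,0)$ such that $|P_k-Q_l^{s}|<1<|P_k-Q_l^{-s}|$ whenever $s=\sigma_{kl}$.*

## 3 Scaffolds

In this section we show that the unit disk graph of a sufficiently fine point set determines its local geometry up to a small error. We first characterize the limiting objects and then pass to finite sets.

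### 3.1 Characterization

**Proposition 3** (Beckman and Quarles [3]). *Every map $\mathbb R^2\to\mathbb R^2$ that sends pairs at distance 1 to pairs at distance 1 is an isometry.*

We need a variant that makes no assumption about pairs at distance exactly 1.

**Theorem 4.** *Let $\Phi\subseteq\mathbb R^2\times\mathbb R^2$ be closed, and let $\Phi(x)=\{y:(x,y)\in\Phi\}$ be non-empty for every $x$. Suppose that all $(x,y),(x',y')\in\Phi$ satisfy*
$$|x-x'|<1\Rightarrow|y-y'|\le1\qquad\text{and}\qquad|x-x'|>1\Rightarrow|y-y'|\ge1. \tag{1}$$
*Then $\Phi$ is the graph of an isometry.*

*Proof.* For open $O$, the set $\{x:\Phi(x)\cap O\neq\emptyset\}$ is the projection of a σ-compact set, and hence Borel. By the selection theorem of Kuratowski and Ryll-Nardzewski there is a Borel map $g$ with $g(x)\in\Phi(x)$ for all $x$. Like every Borel map of the plane, $g$ has a continuous restriction to some comeager set $Y$. (Both facts are in [11, Theorems 12.13 and 8.38].) By (1), $g$ is locally bounded.

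Let $x,x'\in Y$ have distance 1. Since $Y$ is dense, $x'$ is a limit of points of $Y$ at distance less than 1 from $x$, and also of points of $Y$ at distance more than 1 from $x$. Continuity and (1) give $|g(x)-g(x')|=1$.

By Baire's theorem, any finitely many of the sets $\{t: x+t\in Y,\ |t|<r\}$, for $x\in\mathbb R^2$ and $r>0$, have a common point. Let $\mathcal U$ be an ultrafilter containing all these sets, and put
$$h(x)=\lim_{t\to\mathcal U}g(x+t).$$
The limit exists because $g$ is locally bounded, and $h(x)\in\Phi(x)$ because $\Phi$ is closed. If $|x-x'|=1$, then the set of all $t$ with $x+t,x'+t\in Y$ belongs to $\mathcal U$, and so $|h(x)-h(x')|=1$. By Proposition 3, $h$ is an isometry.

Finally, let $y\in\Phi(x)$. By (1), $y$ is within distance 1 of $h(x')$ whenever $|x'-x|<1$. These points $h(x')$ fill the open disk of radius 1 around $h(x)$, which forces $y=h(x)$. ∎

### 3.2 Finite Scaffolds

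**Lemma 5.** *For every $\varepsilon>0$ there is an integer $\kappa\geq 1$ with the following property. Let $G=(V,E)$ be a graph, let $\pi\colon V\to\mathbb R^2$, and let $o\in\mathbb R^2$. Assume that*

- *distinct vertices $p,p'$ are adjacent if $|\pi(p)-\pi(p')|<1$ and non-adjacent if $|\pi(p)-\pi(p')|>1$, and*
- *every point within distance $\kappa$ of $o$ is within distance $1/\kappa$ of $\pi(V)$.*

*Then for every representation $f$ of $G$ there is an isometry $h$ such that $|h(f(p))-\pi(p)|\le\varepsilon$ for all $p$ with $|\pi(p)-o|\le3$.*

*Proof.* Suppose that there is a counterexample $(G_\kappa,\pi_\kappa,f_\kappa)$ for every $\kappa\ge10$. After translations, $o$ is the origin, and $f_\kappa$ maps to the origin some vertex whose position is within $1/\kappa$ of $o$.

Let $|\pi_\kappa(p)|\le\kappa$. Mark points at spacing at most $1/2$ on the segment from $o$ to $\pi_\kappa(p)$, and choose a vertex within $1/\kappa$ of each mark. Consecutive chosen vertices are equal or adjacent. This chain shows that
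$$|f_\kappa(p)|\le2|\pi_\kappa(p)|+2. \tag{2}$$

Let $\Phi_\kappa$ be the set of all pairs $(\pi_\kappa(p),f_\kappa(p))$. By the compactness theorem for set convergence [17, Theorem 4.18], a subsequence converges to a closed set $\Phi$. This means that every point of $\Phi$ is the limit of a sequence of points taken from these sets, and that every accumulation point of such a sequence lies in $\Phi$.

Density and (2) imply that each $\Phi(x)$ is non-empty. The implications (1) hold in each $\Phi_\kappa$. They pass to the limit, since their hypotheses are open and their conclusions are closed. By Theorem 4, $\Phi$ is the graph of an isometry $h_0$.

As $h_0^{-1}$ does not work for the $\kappa$-th counterexample, there is a vertex $p_\kappa$ with $|\pi_\kappa(p_\kappa)|\le3$ and $|f_\kappa(p_\kappa)-h_0(\pi_\kappa(p_\kappa))|>\varepsilon$. By (2), the corresponding pairs have an accumulation point. It lies in $\Phi$ but not on the graph of $h_0$, a contradiction. ∎

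## 4 Unit Disk Graphs of Bounded Degree

Lemma 5 gives only constant precision, and only locally. In this section we use chains and bars to extract exact global information. Section 4.1 fixes a periodic grid of rhombi, and Section 4.2 builds a graph $G_\sigma$ on it. Section 4.3 turns representations of $G_\sigma$ into realizations of $\sigma$.

### 4.1 A Grid of Rhombi

Let $\tau=\sqrt{39/244}$, and define
$$a_1=(\tfrac45,\tfrac35),\qquad a_2=(-\tfrac45,\tfrac35),\qquad b_{1,2}=\tfrac12(1,-\tfrac65)\pm\tau(\tfrac65,1).$$
Let $c_1,c_2$ be the mirror images of $b_1,b_2$ in the vertical axis. All six vectors have length 1, and
$$a_1+a_2=(0,\tfrac65),\qquad b_1+b_2=(1,-\tfrac65),\qquad c_1+c_2=(-1,-\tfrac65).$$
The pairs $(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$ are called *blocks*. Given six more unit vectors $w_1,\dots,w_6$, called *spacers*, we define *steps* $u_i$ and $v_j$ for $i,j\in\mathbb Z$, with periods 4 and 8, by
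$$(u_1,\dots,u_4)=(w_1,w_2,a_1,a_2),\qquad(v_1,\dots,v_8)=(w_3,w_4,b_1,b_2,w_5,w_6,c_1,c_2).$$

A *joint* is a pair $(i,j)\in\mathbb Z^2$. Its *position* is determined by $\pi(0,0)=0$ and
$$\pi(i,j)=\pi(i-1,j)+u_i=\pi(i,j-1)+v_j.$$
The joints $(i-1,j)$ and $(i,j-1)$ are the first and second *parent* of $(i,j)$. The *test pairs* are
$$T^-_{kl}=\{(4k-2,\,8l-6),\ (4k,\,8l-4)\},\qquad T^+_{kl}=\{(4k-2,\,8l-2),\ (4k,\,8l)\}.$$
The positions in a test pair differ by $a_1+a_2+b_1+b_2=(1,0)$ or by $a_1+a_2+c_1+c_2=(-1,0)$.

**Lemma 6 (⋆).** *The spacers can be chosen so that the following hold.*

- **(G1)** *The vectors $u_1+\dots+u_4$ and $v_1+\dots+v_8$ are linearly independent.*
- **(G2)** *No step is horizontal. For all $i,j$, none of the pairs $(u_i,u_{i+1})$, $(v_j,v_{j+1})$, $(u_i,v_j)$ is parallel.*
- **(G3)** *Two joints have positions at distance 1 only if one is a parent of the other or they form a test pair.*

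We fix such spacers, and let $\Lambda$ be the lattice spanned by the two vectors in (G1). Next we fix two tolerances.

**Lemma 7 (⋆).** *There are constants $\delta\geq4\varepsilon>0$ such that the following hold for all $i,j$.*

- **(C1)** *For each $d\in\{u_{i+1},v_{j+1},(1,0),(-1,0)\}$ there are signs $s_1,s_2$ with this property. Whenever $u',v',d'$ are within $4\delta$ of $u_i,v_j,d$, respectively, the vectors $u',v'$ are linearly independent, and $d'=\alpha_1u'+\alpha_2v'$ with $s_1\alpha_1>0$ and $s_2\alpha_2>0$.*
- **(C2)** *Let $A_1,A_2$ be within $2\delta$ of $-u_i,-v_j$, respectively. Let $|q|\le\varepsilon$, and let both distances $|q-A_r|$ be within $2\varepsilon$ of 1. Then the circles of radius 1 around $A_1$ and $A_2$ have a common point within $\delta/2$ of $q$.*

Let $\kappa$ be given by Lemma 5 for this $\varepsilon$. Choose a $\Lambda$-invariant set $S\subseteq\mathbb R^2$, finite modulo $\Lambda$, such that

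- every point of the plane is within $1/\kappa$ of $S$, and
- no point of $S$ has distance exactly 1 from the position of a joint.

This is possible because the excluded circles form a locally finite, $\Lambda$-invariant family. Nothing chosen so far depends on the input.

### 4.2 The Graph of a Sign Matrix

Let $\sigma$ be a normal $m\times n$ sign matrix. From now on we consider only the joints with $0\le i\le4m$ and $0\le j\le8n$. Those with $i=0$ or $j=0$ are *sources*. The test pairs in this range are the $T^\pm_{kl}$ with $1\le k\le m$ and $1\le l\le n$, and they contain no source.

The graph $G_\sigma$ has the following vertices, each with a position $\pi$.

- Each joint $x$ has a *cluster* $C(x)$ of vertices with position $\pi(x)$. For a source, it is a single vertex. Otherwise it consists of four vertices $x^{s_1s_2}$ with $s_1,s_2\in\{+,-\}$.
- Each point of $S$ within distance $\kappa+1$ of the position of one of these joints is a *scaffold vertex*, and is its own position.

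The edges are given by three rules.

- **(R1)** Two vertices are adjacent if their positions have distance less than 1, and non-adjacent if the distance exceeds 1. At distance exactly 1, two scaffold vertices are adjacent, and so are two vertices of sources.
- **(R2)** Let $x$ be a non-source with parents $y_1,y_2$, and let $r\in\{1,2\}$. Then $x^{s_1s_2}$ is adjacent to all of $C(y_r)$ if $s_r=-$, and to none of $C(y_r)$ if $s_r=+$.
- **(R3)** The two clusters of $T^s_{kl}$ are completely joined if $\sigma_{kl}=s$. Otherwise there are no edges between them.

By (G3) and the choice of $S$, these rules decide every pair of vertices exactly once. Rule (R2) creates the chains and bars. Along a row of the grid, the vertices with $s_1=-$ form paths and those with $s_1=+$ form sequences of non-edges. The sign $s_2$ plays the same role along columns.

The joints and scaffold points fall into finitely many classes under translation by $\Lambda$. Thus $G_\sigma$ has $O(mn)$ vertices, and its degrees are bounded by a constant Δ independent of $\sigma$. For the same reason, the vertices and rules (R1) and (R2) are described by one fixed finite table. Hence $G_\sigma$ can be computed in polynomial time, without any arithmetic on the positions.

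**Lemma 8.** *If $\sigma$ is realizable, then $G_\sigma$ is a unit disk graph.*

*Proof.* Take the points of Lemma 2(2) for a small $\gamma$ and translate them by $(0,\frac65)$. Then $P_k$, $-Q_l^-$ and $-Q_l^+$ are within $\gamma$ of $a_1+a_2$, $b_1+b_2$ and $c_1+c_2$, respectively.

Addition of two unit vectors is locally invertible at a non-parallel pair. We can therefore replace the block steps by nearby unit vectors such that
$$\tilde u_{4k-1}+\tilde u_{4k}=P_k,\qquad\tilde v_{8l-5}+\tilde v_{8l-4}=-Q_l^-,\qquad\tilde v_{8l-1}+\tilde v_{8l}=-Q_l^+.$$
The spacers remain unchanged. Put $z(i,j)=\tilde u_1+\dots+\tilde u_i+\tilde v_1+\dots+\tilde v_j$. The two points of $T^s_{kl}$ now differ by $P_k-Q_l^s$. Their distance is less than 1 if $\sigma_{kl}=s$, and greater than 1 otherwise.

Place each scaffold vertex at its position, and for the moment place all of $C(x)$ at $z(x)$. As $\gamma\to0$, each $z(x)$ tends to $\pi(x)$. Fix $\gamma$ so small that all strict inequalities in (R1) are preserved and $\tilde u_i,\tilde v_j$ are always linearly independent. The pairs at distance exactly 1 in (R1) still have distance 1.

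It remains to spread out the clusters. For a non-source $x=(i,j)$, let $g^{s_1s_2}$ be the vector with $\langle g^{s_1s_2},\tilde u_i\rangle=s_1$ and $\langle g^{s_1s_2},\tilde v_j\rangle=s_2$. For small $\lambda>0$, set
$$f(x^{s_1s_2})=z(x)+\rho_x\,g^{s_1s_2},\qquad\text{where }\rho_x=\lambda^{4m+8n+1-i-j}.$$
Sources and scaffold vertices stay where they are.

Every vertex $p$ in the cluster of the parent $y_r$ has moved by $O(\lambda\rho_x)$, and $\rho_x\le\lambda$. Hence, as $\lambda\to0$,
$$|f(x^{s_1s_2})-f(p)|^2=1+2s_r\rho_x+O(\lambda\rho_x).$$
So (R2) holds for small $\lambda$. The strict inequalities needed for (R1) and (R3) persist, and the pairs at distance exactly 1 in (R1) have not moved. ∎

### 4.3 Recovering an Exact Grid

Let $f$ be any representation of $G_\sigma$. By Lemma 5, for each joint $x$ there is an isometry after which every vertex with position within 3 of $\pi(x)$ is drawn within $\varepsilon$ of its position. We call these coordinates the *frame* of $x$. Different joints may have different frames, but the conclusions below do not depend on the frame.

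We construct an *ideal point* $z(x)$ for each joint. For a source, it is the image of its single vertex. We require two properties.

- **(E1)** $|z(x)-f(p)|\le\delta$ for all $p\in C(x)$.
- **(E2)** If $x$ is a non-source with parents $y_1,y_2$, then for $r=1,2$ and all signs $s_1,s_2$,
$$|z(x)-z(y_r)|=1\qquad\text{and}\qquad s_r\bigl(|f(x^{s_1s_2})-z(y_r)|-1\bigr)\ge0.$$

Thus the two circles around the parents' ideal points cross at $z(x)$, and the cluster has a vertex in each of the four closed regions they define. By (E1), in the frame of any joint whose position is within 3 of $\pi(x)$, the point $z(x)$ is within $2\delta$ of $\pi(x)$.

The next lemma takes the place of the left-to-right order on the line. Seen from the next joint, one vertex of a cluster lies in front of the ideal point and another lies behind it.

**Lemma 9.** *Let $y$ be a source, or suppose that $y$ and its parents have ideal points satisfying (E1) and (E2). Let $x$ be a joint that has $y$ as a parent or forms a test pair with $y$. Let $q$ be a point within $\delta$ of the image of some vertex of $C(x)$. Then there are $p,p'\in C(y)$ with*
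$$|f(p)-q|\le|z(y)-q|\le|f(p')-q|.$$

*Proof.* For a source, take its single vertex twice. Otherwise let $y=(i,j)$, let $A_1,A_2$ be the ideal points of its parents, and let $d=\pi(x)-\pi(y)$. Then $d$ is one of the four vectors in (C1). Let $s_1,s_2$ be the corresponding signs.

We work in the frame of $y$. For $p\in C(y)$, let $\mu$ be the midpoint of $f(p)$ and $z(y)$. Every point $A$ satisfies
$$|f(p)-A|^2-|z(y)-A|^2=2\langle f(p)-z(y),\ \mu-A\rangle. \tag{3}$$
The points $\mu,A_1,A_2,q$ are within $2\delta$ of $\pi(y)$, $\pi(y)-u_i$, $\pi(y)-v_j$ and $\pi(y)+d$, respectively. So (C1) gives
$$q-\mu=\alpha_1(\mu-A_1)+\alpha_2(\mu-A_2)\qquad\text{with }s_1\alpha_1>0,\ s_2\alpha_2>0.$$
Apply (3) to $q$, $A_1$ and $A_2$, and use $|z(y)-A_r|=1$. This yields
$$|f(p)-q|^2-|z(y)-q|^2=-\sum_{r=1}^{2}\alpha_r\bigl(|f(p)-A_r|^2-1\bigr).$$
The coefficients $\alpha_r$ depend on $p$, but their signs do not. By (E2), the right side is at most 0 for the vertex with signs $(s_1,s_2)$, and at least 0 for the vertex with signs $(-s_1,-s_2)$. ∎

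We can now sweep through the grid. The errors do not accumulate, because each ideal point is trapped by its own cluster.

**Lemma 10.** *There are ideal points for all joints that satisfy (E1) and (E2). For $i,j\ge1$ they satisfy*
$$z(i,j)=z(i,1)+z(1,j)-z(1,1). \tag{4}$$

*Proof.* We use induction on $i+j$. Sources need no argument. Let $x=(i,j)$ be a non-source with parents $y_1,y_2$, and put $A_r=z(y_r)$.

Apply Lemma 9 to $y_r$ and $q=f(x^{s_1s_2})$. If $s_r=-$, then $x^{s_1s_2}$ is adjacent to $p'$ by (R2), so
$$|A_r-q|\le|f(p')-q|\le1.$$
If $s_r=+$, then it is not adjacent to $p$, so
$$|A_r-q|\ge|f(p)-q|>1.$$
This proves the inequalities in (E2).

Now work in the frame of $x$, with the origin moved to $\pi(x)$, and let $q=f(x^{++})$. We have $|q|\le\varepsilon$, and all images of $C(x)$ are within $2\varepsilon$ of $q$. Comparing $q$ with $f(x^{--})$ gives $1\le|q-A_r|\le1+2\varepsilon$ for both $r$. By (C2), there is a point $z(x)$ at distance exactly 1 from $A_1$ and $A_2$ and within $\delta/2$ of $q$. This completes (E2). Property (E1) follows from $\delta/2+2\varepsilon\le\delta$.

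For (4), let $i,j\ge2$. Both $z(i,j)$ and $z(i-1,j-1)$ have distance 1 from both $z(i-1,j)$ and $z(i,j-1)$. In the frame of $(i,j)$, the two diagonals of this quadrilateral are within $4\delta$ of $u_i+v_j$ and $u_i-v_j$. The independence in (C1) implies $|u_i\pm v_j|>4\delta$, so neither diagonal vanishes. The two common points of two distinct circles of equal radius are symmetric about the midpoint of the centers. Hence
$$z(i,j)=z(i-1,j)+z(i,j-1)-z(i-1,j-1),$$
and (4) follows by induction. ∎

**Lemma 11.** *There are points $P_k$ and $Q_l^\pm$ of norm at most 2 with the following property. For each test pair $T^s_{kl}=\{x,y\}$, the number $|P_k-Q_l^s|$ lies between the smallest and the largest distance from a point of $f(C(x))$ to a point of $f(C(y))$. In particular, $\sigma$ is realizable.*

*Proof.* Define
$$P_k=z(4k,1)-z(4k-2,1),$$
$$Q_l^-=z(1,8l-6)-z(1,8l-4),\qquad Q_l^+=z(1,8l-2)-z(1,8l).$$
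Each of these is a sum of two unit vectors. By (4), we have $|z(x)-z(y)|=|P_k-Q_l^s|$ for $T^s_{kl}=\{x,y\}$.

Lemma 9, applied to $y$ and $q=z(x)$, gives $p,p'\in C(y)$ with
$$|f(p)-z(x)|\le|z(y)-z(x)|\le|f(p')-z(x)|.$$
Apply Lemma 9 twice more, now to $x$, with $q=f(p)$ and with $q=f(p')$. This gives $\bar p,\bar p'\in C(x)$ with
$$|f(p)-f(\bar p)|\le|z(y)-z(x)|\le|f(p')-f(\bar p')|,$$
which is the first claim.

By (R3), it follows that $|P_k-Q_l^s|\le1<|P_k-Q_l^{-s}|$ whenever $s=\sigma_{kl}$. Lemma 2(1) now shows that $\sigma$ is realizable. ∎

Lemmas 8 and 11 show that $G_\sigma$ is a unit disk graph if and only if $\sigma$ is realizable. Together with Proposition 1(1), this proves our main result.

**Theorem 12.** *There is a constant Δ such that deciding whether a graph of maximum degree at most Δ is a unit disk graph is ∃ℝ-complete.*

Lemma 11 also transfers lower bounds on precision.

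**Corollary 13 (⋆).** *For infinitely many $N$ there is a unit disk graph with $N$ vertices and maximum degree at most Δ such that every representation by closed disks with integer centers and a common integer diameter $D$ has $D\ge2^{2^{\Omega(N^{1/3})}}$.*

## 5 Conclusion

Bounding the degree does not make unit disk graphs easier to recognize. The proof has three parts. A scaffold fixes the local geometry approximately. Chains and bars then enclose an exact grid of rhombi. Finally, the grid distributes the point-line comparisons of the dense reduction to separate places. The proof of Lemma 8 also shows that our yes-instances have representations arbitrarily close to a periodic point set that does not depend on the input.

**Future Work.** Our scaffold gives no explicit value of Δ, and it would be interesting to find the smallest degree at which recognition becomes ∃ℝ-hard. In particular, is it hard for planar graphs? Section 3 works in every dimension $d\ge2$, but Section 4 does not, because an equilateral quadrilateral in space need not be a parallelogram. We also leave open what happens when both the degree and the width of the strip are bounded.

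## A Omitted Proofs from Section 2

*Proof of Lemma 2.* Part 1 holds because the quadratic terms in $p$ cancel.

For part 2, rotate a realization so that the vector from the point of the all-minus row to the point of the all-plus row has direction $(1,0)$. Every $\ell_l$ increases in this direction. After positive scaling, it has the form $\ell_l(\xi,\eta)=\xi-\alpha_l\eta-\beta_l$. Let $(\xi_k,\eta_k)$ be the points of the realization. For small $t>0$, put
$$P_k=(t^3\xi_k,\ t^2\eta_k),\qquad Q_l^\pm=(t^3\beta_l,\ 0)\pm\Bigl(\sqrt{1-t^2\alpha_l^2},\ -t\alpha_l\Bigr).$$
The last vector has length 1, so
$$|P_k-Q_l^\pm|^2=1\mp2t^3\,\ell_l(\xi_k,\eta_k)+O(t^4).$$
For small $t$ this gives the required inequalities. Moreover, $P_k\to0$ and $Q_l^\pm\to(\pm1,0)$ as $t\to0$. ∎

## B Formal Proofs for Graphs of Bounded Degree

### B.1 Proof of Lemma 6

Put $W=(1,-\frac65)$ and $W^\perp=(\frac65,1)$, so that $b_{1,2}=\frac12W\pm\tau W^\perp$. The number $\tau$ is irrational.

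A *short sum* is a non-empty sum $\pm X\pm Y$, where $X$ is the sum of a subset of the block $(a_1,a_2)$, and $Y$ is the sum of a subset of one of the other two blocks. We claim that no short sum is zero, and that a short sum has length 1 only if it is a single term, $\pm(a_1+a_2+b_1+b_2)$, or $\pm(a_1+a_2+c_1+c_2)$.

Reflection in the vertical axis swaps $a_1$ with $a_2$ and each $b_r$ with $c_r$. So we may assume that $Y$ uses the block $(b_1,b_2)$. Consider a short sum with at least two terms.

First let $Y=b_r$. Then $X\in\{a_1,a_2,a_1+a_2\}$, and $\langle X,W^\perp\rangle$ equals $\frac{39}{25}$, $-\frac9{25}$ or $\frac65$. Hence $\langle X,b_r\rangle$ is irrational, and so is $|X\pm b_r|^2$.

Otherwise, up to sign, the sum appears in the following table, which proves the claim.

| Sum | Squared length |
|---|---|
| $a_1+a_2$ | $36/25$ |
| $W$ | $61/25$ |
| $W+a_1$ | $90/25$ |
| $W-a_1$ | $82/25$ |
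| $W+a_2$ | $10/25$ |
| $W-a_2$ | $162/25$ |
| $W-a_1-a_2$ | $169/25$ |
| $W+a_1+a_2$ | $1$ |

We now choose the spacers outside a countable union of null sets in the torus $(S^1)^6$. We use that a real-analytic function on the torus that is not identically zero vanishes only on a null set.

For (G1), the determinant of the two vectors is not identically zero.

For (G2), each condition that involves a spacer excludes a null set. The vectors $a_1,a_2,(1,0)$ are pairwise non-parallel, and so are the two vectors of each block. If $b_r$ were parallel to a non-zero rational vector $R$, then irrationality of $\tau$ would make both $W$ and $W^\perp$ parallel to $R$, which is impossible. The same holds for $c_r$. This covers the remaining conditions.

For (G3), consider two distinct joints. The difference $d$ of their positions is plus or minus a run of consecutive steps $u_i$, plus or minus a run of consecutive steps $v_j$. One run may be empty. A spacer that occurs in a run has a non-zero coefficient in $d$. For a unit vector $w$, an integer $\nu\ne0$ and a vector $R\neq0$, the length $|\nu w+R|$ is not constant in $w$. There are three cases.

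- **At least two different spacers occur.** Fix all but one of them so that the rest of the sum is non-zero. Then $|d|$ varies with the remaining one.
- **Exactly one of the six spacers occurs.** It occurs once, since otherwise its run would contain a full period. Consecutive blocks are separated by two different spacers, so each run meets at most one block. The rest of $d$ is therefore empty or a short sum. If it is empty, one joint is a parent of the other. Otherwise it is non-zero, and $|d|$ is not constant.
- **No spacer occurs.** Then $d$ is a short sum. It has length 1 only for a parent and its child or for a test pair.

Thus each pair of joints not listed in (G3) has distance 1 only on a null set. ∎

### B.2 Proof of Lemma 7

There are only finitely many triples $(u_i,v_j,d)$. By (G2), the vectors $u_i,v_j$ form a basis in which both coordinates of $d$ are non-zero. Continuity gives (C1) for small $\delta$. Fix such a $\delta$.

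Suppose that (C2) fails for a sequence of values $\varepsilon\to0$. Passing to a subsequence, the pair $(u_i,v_j)$ is fixed, the points $q$ converge to 0, and the points $A_r$ converge to points $A_r^*$ of norm 1. The vectors $-A_1^*$ and $-A_2^*$ are within $2\delta$ of $u_i$ and $v_j$, so they are linearly independent by (C1).

The circles of radius 1 around $A_1^*$ and $A_2^*$ therefore cross transversally at the origin. Hence the circles around $A_1$ and $A_2$ eventually have a common point, and this point can be chosen to tend to the origin. It is eventually within $\delta/2$ of $q$, a contradiction. So (C2) holds for all small $\varepsilon$, and we take $\varepsilon\le\delta/4$. ∎

### B.3 Proof of Corollary 13

Take $\sigma$ from Proposition 1(2). By Lemma 8, $G_\sigma$ is a unit disk graph, and it has $N=O(n^3)$ vertices.

Scale an integer representation of diameter $D$ by $1/D$. Non-adjacent vertices then have squared distance at least $1+D^{-2}$. The points of Lemma 11 thus satisfy
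$$|P_k-Q_l^s|^2\le1\qquad\text{and}\qquad|P_k-Q_l^{-s}|^2\ge1+D^{-2}\qquad\text{for }s=\sigma_{kl}.$$
Round their coordinates to the nearest multiples of $1/M$, where $M=100D^2$. Since the points have norm at most 2, each squared distance changes by less than $D^{-2}/2$. So Lemma 2(1) applies to the rounded points.

After multiplication by $M^2$, the resulting affine functions have integer coefficients of size $O(D^4)$. Proposition 1(2) gives $D\ge2^{2^{\Omega(n)}}$. ∎

## C Strip Graphs and Thin Strip Graphs

Here the degree is unrestricted. The reduction is that of [10, 15], combined with the observation that Lemma 2(2) makes its yes-instances arbitrarily flat.

**Theorem 14.** *Recognition is ∃ℝ-hard for every class that contains the thin strip graphs and is contained in the unit disk graphs. It is ∃ℝ-complete for thin strip graphs, and for $c$-strip graphs for every fixed algebraic number $c>0$.*

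*Proof.* For a normal sign matrix $\sigma$, let $H_\sigma$ consist of three cliques $\{P_k\}$, $\{Q_l^+\}$ and $\{Q_l^-\}$, together with the edges $P_kQ_l^s$ for $s=\sigma_{kl}$.

If $H_\sigma$ is a unit disk graph, then $\sigma$ is realizable by Lemma 2(1). If $\sigma$ is realizable, then for every $\gamma<1/2$ the points of Lemma 2(2) represent $H_\sigma$ in a strip of width $2\gamma$. So $H_\sigma$ is a thin strip graph. Hardness follows from Proposition 1(1).

Membership is immediate for a fixed algebraic $c$. For thin strip graphs, let $G$ have $N$ vertices, and let $\varphi(c)$ state that $G$ is a $c$-strip graph. This formula has $2N$ existential variables and polynomials of degree at most 2 with bounded integer coefficients. The set of positive $c$ satisfying it is closed upwards.

By quantifier elimination [2, Theorem 14.16], this set is described by univariate integer polynomials whose coefficients have $2^{O(N)}$ bits. If the set is non-empty and its infimum is positive, then the infimum is a root of one of these polynomials. By Cauchy's bound it then exceeds $c_0=2^{-2^{KN}}$, for an absolute integer constant $K$.

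Hence $G$ is a thin strip graph if and only if $\varphi(c_0)$ holds. The number $c_0$ is defined from $1/2$ by $KN$ squarings, so $\varphi(c_0)$ is expressed by an existential sentence of polynomial length. ∎
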